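\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{que}{Question}

\newcommand{\p}{\mathscr P}
\newcommand{\Q}{\mathscr Q}
\newcommand{\R}{\mathscr R}
\newcommand{\V}{\mathscr V}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\W}{\mathfrak W}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\xsmt}{$(X,\mathfrak B,\mu,T)$}
\newcommand{\dch}{{\rm DC}{\small$1\!\tfrac12$}}

\title{Measure-theoretic chaos via prediction\footnotetext{%
\emph{Mathematics Subject Classification (2020):} 37A35, 37B40.\newline
\emph{Keywords and phrases:} measure-theoretic chaos, scrambled set, positive entropy, conditional expectation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

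\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Downarowicz and Lacroix that an ergodic system of positive entropy is uniformly measure-theoretically$^+$ chaotic. We show that: 1.~Positive entropy yields a decreasing sequence of sigma-algebras which record the remote future of each partition in a given refining sequence, but predict the present poorly. 2.~By a variance estimate, a suitable conditional measure is then concentrated on mutually proximal points, almost all of which are separated from any given orbit. A maximal separated set of such points is scrambled and uncountable. The proof uses neither the Pinsker factor, nor the Shannon--McMillan Theorem, nor any topology.
\end{abstract}

\section{Introduction}

Since the work of Li and Yorke \cite{LY}, a dynamical system has been called chaotic if it has uncountably many orbits, any two of which keep approaching each other and moving apart. Distributional chaos, which goes back to Schweizer and Sm\'ital \cite{SS}, also takes into account how often these two events occur. Positive topological entropy implies Li--Yorke chaos (Blanchard, Glasner, Kolyada and Maass \cite{BGKM}) and even the distributional chaos DC2 (Downarowicz \cite{D}). In \cite{DL}, Downarowicz and Lacroix transferred distributional chaos to measure-preserving systems, replacing the metric by a refining sequence of partitions. Their main result, \cite[Theorem~6]{DL}, says that ergodicity and positive entropy imply the strongest of their notions, \emph{uniform measure-theoretic$^+$ chaos}. Both topological theorems follow from it.

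The purpose of this note is to prove that result (Theorem~\ref{main} below) directly from textbook facts. The transformation need not be invertible and its entropy may be infinite. Neither case needs separate treatment.

As in \cite{D} and \cite{DL}, we keep orbits together by prescribing their behavior on a sparse sequence of very long time intervals. The difficulty is to show that enough freedom remains in between. We treat this as a matter of prediction:
\begin{itemize}
\item If, given the future, the present symbol cannot be predicted with certainty, then a long block of symbols can hardly be predicted at all (Lemma~\ref{guess}).
\item The prediction errors at distant times are orthogonal, so the frequency of correct predictions obeys a law of large numbers (Lemma~\ref{var}).
\item Over a long stretch of time, the intervals still ahead belong to the future, while those already passed carry a finite amount of information. Hence this law of large numbers survives conditioning on all the intervals.
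\end{itemize}
Entropy is needed only to set up an appropriate notion of ``the future'' (Lemma~\ref{future}).

\section{Review of earlier proofs}

The proof in \cite{DL} starts from a branching property of cylinders established in \cite{D}. That property is derived from the Shannon--McMillan Theorem relative to the Pinsker factor, Krieger's Generator Theorem and several inductions involving approximately independent partitions. It is followed by a count of blocks and by the construction of a binary tree of compact sets.

The shortest earlier approach that we know is due to Huang, Li and Ye \cite{HLY}. It concerns topological systems. They prove DC2, in a multivariate form, and in their Section~4 they sketch the passage to the stronger chaos \dch. They use an excellent partition whose tail is the Pinsker sigma-algebra, nonatomicity of the measures in the disintegration over that sigma-algebra, ergodicity of the corresponding relative products, Mycielski's Theorem and, for noninvertible maps, the natural extension. The more recent results on chaos along prescribed sets of times in \cite{LXX} and \cite{L} also reach positive entropy systems through mixing properties relative to a Pinsker factor. None of these tools enters our proof of Theorem~\ref{main}.

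Several of our ingredients are borrowed. Conditioning on sparse intervals comes from \cite{D}. Lemma~\ref{future} is a weak form of the Rokhlin--Sinai construction of an excellent partition \cite{RS}, which was applied to asymptotic pairs in \cite{BHR} and to chaos in \cite{HLY}. We need no information about the tail, so a few lines of the classical computation behind Pinsker's formula suffice, and we include them. The passage from a variance bound to almost sure convergence along a subsequence is classical; in \cite{L} it is applied to the square of a relatively mixing extension. The concluding maximality argument is a measure version of one used by Huang and Ye \cite{HY}. Our contribution is the direct route from Lemma~\ref{future} to the separation of orbits, which replaces both the counting of \cite{D,DL} and the structure theory used in \cite{HLY}.

\section{Definitions and standard facts}

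Throughout, $T$ is a measure-preserving transformation of a standard probability space $(X,\mathfrak B,\mu)$. Partitions are finite and measurable, and we identify them with the algebras they generate. The atom of $\Q$ containing $x$ is $\Q(x)$. For an interval $I$ of nonnegative integers we write $\Q^I=\bigvee_{i\in I}T^{-i}\Q$ (a sigma-algebra, if $I$ is infinite). The following notions are those of \cite{DL}.

\begin{defn}
Partitions $\p_1\preccurlyeq\p_2\preccurlyeq\cdots$ form a \emph{refining sequence} if together they generate $\mathfrak B$ up to null sets.
\end{defn}

In this case, for any partition $\Q$ and $\delta>0$, some $\p_k$ refines $\Q$ outside a set of measure less than $\delta$.

\begin{defn}\label{chaos}
A set $E\subset X$ is \emph{uniformly $(\p_k)^+$-scrambled} if there are indices $k_\eta$, $0<\eta<1$, such that any two distinct points $x,y\in E$ satisfy:
\begin{itemize}
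\item[\rm(a)] there is a set of times of upper density $1$ such that, for each $k$, we have $\p_k(T^ix)=\p_k(T^iy)$ for all but finitely many $i$ in this set;
\item[\rm(b)] for each $\eta$, the times $i$ with $\p_{k_\eta}(T^ix)\ne\p_{k_\eta}(T^iy)$ have upper density at least $\eta$.
\end{itemize}
The system is \emph{uniformly measure-theoretically$^+$ chaotic} if every refining sequence $(\p_k)$ admits an uncountable set of this kind.
\end{defn}

Besides the Birkhoff Ergodic Theorem and the usual rules for conditional expectation, we will use the following.
\begin{itemize}
\item \emph{Basic properties of entropy} (see \cite{Db}). Conditional entropy obeys the chain rule and is $T$-invariant. It is monotone in the conditioning sigma-algebra and continuous along increasing sequences of sigma-algebras. The dynamical entropy of $\Q$ is
$$
h(\Q)=\lim_n\tfrac1nH(\Q^{[0,n)})=H(\Q|\Q^{[1,\infty)}).
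$$
\item \emph{Disintegration} (see \cite[Theorem~5.14]{EW}). If a sigma-algebra $\W$ is generated by countably many partitions, then for almost every $z$ there is a probability measure $\mu_z$ concentrated on the atom of $\W$ containing $z$, and for each bounded measurable $F$ we have $\int F\,d\mu_z=\E(F|\W)(z)$ for almost every $z$.
\end{itemize}
We also note that if $\R\preccurlyeq\Q$ and $\F\subset\G$, then
\begin{equation}\label{loss}
H(\R|\F)-H(\R|\G)\le H(\Q|\F)-H(\Q|\G).
\end{equation}
Indeed, by the chain rule, the right side minus the left side equals $H(\Q|\R\vee\F)-H(\Q|\R\vee\G)\ge0$.

\section{Entropy versus prediction}\label{pred}

In this section \xsmt\ is ergodic and has positive entropy. We fix a refining sequence $(\p_k)$ and a partition $\p$ with $h(\p)>0$.

\begin{lem}\label{future}
There exist a sigma-algebra $\F\subset\mathfrak B$ and positive integers $a_k$ such that the sigma-algebras $\F_n=T^{-n}\F$ $(n\ge0)$ decrease, and
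$$
\p\subset\F,\qquad T^{-a_k}\p_k\subset\F\ \text{ for every }k,\qquad H(\p|\F_1)>0.
$$
\end{lem}

\begin{proof}
Let $\p\preccurlyeq\R\preccurlyeq\Q$. The chain rule and invariance give
$$
\sum_{a=1}^nH(\R|\R^{[1,\infty)}\vee\Q^{[a,\infty)})=H(\R^{[0,n)}|\Q^{[n,\infty)}).
$$
The case $\R=\Q$ reads $H(\Q^{[0,n)}|\Q^{[n,\infty)})=nh(\Q)$. So, by \eqref{loss}, the sum is at least
$$
H(\R^{[0,n)})-H(\Q^{[0,n)})+nh(\Q)=nh(\R)+o(n).
$$
Hence, given $\epsilon>0$, for large $n$ one of its terms exceeds $h(\R)-\epsilon=H(\R|\R^{[1,\infty)})-\epsilon$. For the corresponding $a$, another application of \eqref{loss} yields
\begin{equation}\label{step}
H(\p|\R^{[1,\infty)}\vee\Q^{[a,\infty)})>H(\p|\R^{[1,\infty)})-\epsilon.
\end{equation}

Now let $\R_0=\p$ and $\R_k=\R_{k-1}\vee T^{-a_k}\p_k$. Using \eqref{step} with $\R=\R_{k-1}$ and $\Q=\R_{k-1}\vee\p_k$, we choose the $a_k$ one by one so that the strict inequality $H(\p|\R_k^{[1,\infty)})>\frac12h(\p)$ is maintained. Then $\F=\bigvee_k\R_k^{[0,\infty)}$ is as required, with $H(\p|\F_1)\ge\frac12h(\p)$.
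\end{proof}

For $k,m\ge1$ and $A\in\p_k$ we fix a version of $\mu(A|\F_m)$ with values in $[0,1]$, and we set
$$
g_{k,m}=\max_{A\in\p_k}\mu(A|\F_m).
$$
This is the best chance of guessing the atom of $\p_k$ when $\F_m$ is known.

\begin{lem}\label{guess}
We have $\inf_{k,m}\int g_{k,m}\,d\mu=0$.
\end{lem}

\begin{proof}
Let $g=\max_{A\in\p}\mu(A|\F_1)$. Then $1/\#\p\le g\le1$, and $g<1$ on a set of positive measure, because $H(\p|\F_1)>0$. By ergodicity, $G_m=\prod_{i=0}^{m-1}g\circ T^i$ tends to zero almost everywhere.

For an atom $B=\bigcap_{i=0}^{m-1}T^{-i}A_i$ of $\p^{[0,m)}$ we have $\one_B/G_m=u_0u_1\cdots u_{m-1}$, where $u_i=(\one_{A_i}/g)\circ T^i$. Each $u_i$ is $\F_i$-measurable and $\E(u_i|\F_{i+1})\le1$. Conditioning successively on $\F_1,\dots,\F_m$, we get
$$
\E(\one_B/G_m\,|\,\F_m)\le1.
$$
Given $\delta>0$, choose $m$ and then $k$ so that, outside a set $D$ of measure less than $\delta$, we have $G_m\le\delta$ and $\p_k$ refines $\p^{[0,m)}$. Every $A\in\p_k$ then satisfies $\one_A\le\delta\one_B/G_m+\one_D$ for some $B$ as above. Thus $g_{k,m}\le\delta+\mu(D|\F_m)$, and $\int g_{k,m}\,d\mu<2\delta$.
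\end{proof}

\begin{lem}\label{var}
For any $k,m,n\ge1$ and any atoms $A_0,\dots,A_{n-1}$ of $\p_k$, the sum
\begin{equation}\label{sum}
S_n=\sum_{i=0}^{n-1}\bigl(\one_{A_i}-\mu(A_i|\F_m)\bigr)\circ T^i
\end{equation}
satisfies $\E(S_n^2|\F_n)\le2(m+a_k)n$ almost everywhere.
\end{lem}

\begin{proof}
Let $\xi_i$ be the $i$th term. Then $|\xi_i|\le1$ and $\E(\xi_i|\F_{i+m})=0$. If $i+m+a_k\le l<n$, then $\xi_l$ is $\F_{i+m}$-measurable and $\F_n\subset\F_{i+m}$, so $\E(\xi_i\xi_l|\F_n)=0$. There remain fewer than $2(m+a_k)n$ ordered pairs $(i,l)$ with $|i-l|<m+a_k$, each contributing at most~$1$.
\end{proof}

\section{Prediction versus measure-theoretic chaos}

\begin{thm}[Downarowicz and Lacroix]\label{main}
If \xsmt\ is ergodic and its Kolmogorov--Sinai entropy is positive, then it is uniformly measure-theoretically$^+$ chaotic. Moreover, the required scrambled sets exist within any set $C$ of positive measure.
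\end{thm}

\begin{proof}
Fix a refining sequence $(\p_k)$ and keep the notation of Section~\ref{pred}.

\smallskip\noindent\emph{The intervals.}
For an increasing sequence of integers $(n_j)_{j\ge1}$, put
$$
I_j=[2n_j,n_j^2),\qquad \V_j=\bigvee_{l<j}\p_l^{I_l},\qquad \W_j=\bigvee_{l\ge j}\p_l^{I_l},\qquad \W=\W_1.
$$
The partition $\V_j$ is finite and depends only on $n_1,\dots,n_{j-1}$, so we can choose the sequence inductively with
$$
n_j\ge a_j+2^j\,\#\V_j.
$$
Since $2n_l\ge n_l+a_l$, we have $\p_l^{I_l}\subset\F_{n_l}$, and hence $\W_j\subset\F_{n_j}$. Since $\W=\V_j\vee\W_j$, every bounded measurable $F\ge0$ satisfies\footnote{The denominator $\mu(V|\W_j)$ is positive almost everywhere on $V$. Off $V$ the corresponding terms are read as zero.}
$$
\E(F|\W)=\sum_{V\in\V_j}\one_V\frac{\E(\one_VF|\W_j)}{\mu(V|\W_j)}\le\rho_j\,\E(F|\W_j),
\quad\text{where}\quad\rho_j=\sum_{V\in\V_j}\frac{\one_V}{\mu(V|\W_j)}.
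$$
By Lemma~\ref{var} and the inclusion $\W_j\subset\F_{n_j}$, every sum \eqref{sum} of length $n_j$ therefore satisfies
\begin{equation}\label{key}
\E\bigl((S_{n_j}/n_j)^2\,\big|\,\W\bigr)\le2(m+a_k)\,\rho_j/n_j
\end{equation}
almost everywhere. Moreover, $\int\rho_j\,d\mu\le\#\V_j\le2^{-j}n_j$, so the series $\sum_j\rho_j/n_j$ converges almost everywhere.

\smallskip\noindent\emph{The conditional measure.}
Disintegrate $\mu$ over $\W$. Altogether there are only countably many sums \eqref{sum} and functions $g_{k,m}$. We can thus select $z$ for which $\sum_j\rho_j(z)/n_j<\infty$ and the measure $\nu=\mu_z$ has the following properties:
\begin{itemize}
\item[(i)] $\int(S_{n_j}/n_j)^2\,d\nu\le2(m+a_k)\,\rho_j(z)/n_j$ for all $j,k,m$ and all choices of the atoms in \eqref{sum};
\item[(ii)] $\frac1n\sum_{i<n}g_{k,m}(T^ix)\to\int g_{k,m}\,d\mu$ for $\nu$-almost every $x$ and all $k,m$;
\item[(iii)] $\nu(Z\cap C)>0$, where $Z$ is the atom of $\W$ containing $z$.
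\end{itemize}
Indeed, (iii) holds for a set of $z$ of positive measure, and the other requirements hold for almost every $z$, by \eqref{key} and the Ergodic Theorem.

Call two points $x,y$ \emph{separated} if, for all $k$ and $m$,
\begin{equation}\label{sep}
\limsup_{j\to\infty}\frac1{n_j}\#\{0\le i<n_j:\p_k(T^ix)=\p_k(T^iy)\}\le\int g_{k,m}\,d\mu.
\end{equation}
This relation is symmetric and, by Lemma~\ref{guess}, no point is separated from itself. We claim that \emph{for every $y\in X$, $\nu$-almost every $x$ is separated from $y$}.

To see this, fix $k,m$ and form the sums \eqref{sum} with $A_i=\p_k(T^iy)$. By (i), the function $\sum_j(S_{n_j}/n_j)^2$ is $\nu$-integrable, so $S_{n_j}(x)/n_j\to0$ for $\nu$-almost every $x$. On the other hand, by the definition of $g_{k,m}$,
$$
\#\{0\le i<n:T^ix\in A_i\}\le S_n(x)+\sum_{i=0}^{n-1}g_{k,m}(T^ix).
$$
Together with (ii), this proves the claim.

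\smallskip\noindent\emph{The scrambled set.}
By Zorn's Lemma, $Z\cap C$ has a maximal subset $E$ whose distinct points are pairwise separated. If $E$ were countable, the claim and (iii) would provide a point of $Z\cap C$ separated from all points of $E$. Such a point lies outside $E$ and could be added to it. So $E$ is uncountable.

Let $x,y\in E$ be distinct. As both lie in $Z$, we have $\p_k(T^ix)=\p_k(T^iy)$ whenever $i\in I_j$ and $j\ge k$. The union of the intervals $I_j$ has upper density $1$, which gives condition (a) of Definition~\ref{chaos}. Given $\eta<1$, Lemma~\ref{guess} provides $k_\eta$ and $m$, not depending on $x,y$, with $\int g_{k_\eta,m}\,d\mu\le1-\eta$. Now \eqref{sep} gives condition (b).
\end{proof}

\begin{rem}
The densities in (b) are attained, even as lower limits, along the single sequence $(n_j)$, for all pairs and all $\eta$. This is the ``synchronic$^+$'' scrambling, for which \cite[Remark~6]{DL} outlines a further modification of the original construction. Also, $n_j$ is only required to be large, and the right end $n_j^2$ of $I_j$ may be replaced by any larger integer. Both can therefore be taken from a prescribed infinite set, which recovers \cite[Remark~4]{DL}.
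\end{rem}

\begin{rem}
Definition~\ref{chaos} asks only for an uncountable set. To obtain cardinality continuum, as in the construction of \cite{DL}, one can replace Zorn's Lemma by a theorem of Mycielski \cite{M}: a subset of $[0,1]^2$ of full Lebesgue measure contains all pairs of distinct points of some nonempty perfect set. It applies because, by the claim, $\nu$ is nonatomic and $\nu\times\nu$-almost every pair is separated.
\end{rem}

For completeness we deduce the topological consequence, \cite[Corollary~1]{DL}, by the argument used in that paper.

\begin{cor}
Let $T$ be a continuous map of a compact metric space $(X,d)$ with positive topological entropy. Then $T$ is uniformly \dch\ chaotic. That is, there are an uncountable set $E$ and numbers $s_\eta>0$, $0<\eta<1$, such that for distinct $x,y\in E$ the distance $d(T^ix,T^iy)$ tends to zero along a set of upper density $1$, and is at least $s_\eta$ on a set of upper density at least $\eta$. Such an $E$ exists within any set $C$ which has positive measure for an ergodic measure $\mu$ of positive entropy.
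\end{cor}

\begin{proof}
A measure $\mu$ of this kind exists by the Variational Principle. Take a refining sequence of Borel partitions $\p_k$ with diameters tending to zero. For each $k$ choose a compact subset of every atom of $\p_k$, so that the union $K_k$ of these subsets has measure greater than $1-\frac1k$. Let $t_k>0$ be a lower bound on the distances between different ones. Apply Theorem~\ref{main} within the set of points of $C$ which visit every $K_k$ with frequency $\mu(K_k)$. The first requirement follows from (a). For the second, take $\eta'\in(\eta,1)$ and $k\ge k_{\eta'}$ with $\eta'-\frac2k\ge\eta$. From the times given by (b) for $\eta'$, discard those at which either orbit is outside $K_k$. This shows that $s_\eta=t_k$ works.
\end{proof}

\section{An open problem}

Although elementary, our argument needs an invariant measure even to reach the topological conclusion. It therefore does not address the following problem raised in \cite[Section~4]{HLY}, to which we know no answer.

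\begin{que}
Is there a purely topological or combinatorial proof that positive topological entropy implies DC2?
\end{que}

\end{document}
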